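\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\pow}{\operatorname{pow}}
\newcommand{\LM}{\mathrm{LM}}
\newcommand{\ub}{\underline b}

\title{Testing Moment Conditions with Dependence and Heterogeneous Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under heterogeneous means a variance can be bounded but not consistently estimated, and the usual response is to use the bound in its place. This paper determines what can be tested with such a bound when $k$ moment conditions identify a scalar parameter. The standard efficient tests that are robust to weak identification fail: with a conservative variance, the sizes of the score and conditional likelihood ratio tests tend to one as $k$ grows. The maximin power over all valid tests is governed by one index, the value of an explicit convex program. The index gives the optimal rate at every strength of identification, and the exact power envelope when it is small or large. An explicit test attains both. In the homoskedastic design, first-stage strength $F\to\infty$ suffices for oracle power under homogeneity, whereas robustness to heterogeneity requires $F/\sqrt k\to\infty$.
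\end{abstract}

\section{Introduction}

Let $g_i(\theta)\in\R^k$, $i=1,\dots,n$, be moment functions of possibly dependent observations, with $\theta$ scalar. We wish to test $\sum_iE[g_i(\theta_0)]=0$ without assuming that each term has mean zero. The variance of the summed moments and of their derivative is then unidentified. What is available is an estimator whose limit $\bar V$ dominates the true variance $V$. Yap (2026) characterizes the quadratic estimators that are conservative under general dependence. Such estimators are wanted because they are expected to deliver valid tests. This paper asks whether they do, and how much power a valid test can have.

Moments that hold only on average are common. They arise in finite populations, in stratified samples whose strata are not observed, and in panels when inference conditions on the units and periods in the sample. For a Wald test under strong identification, replacing $V$ by $\bar V$ is harmless. Tests that are robust to weak identification use the variance a second time, to make the estimated Jacobian independent of the moments. An upper bound cannot do that job, because $V\preceq\bar V$ does not sign the error in a covariance.

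The paper has three main results.

First, conservative variances do not give conservative tests (Theorem~\ref{thm:fail}). The nominal 5\% score test of Kleibergen (2005) has size 57\% with five moments and 95\% with ten. The size of the conditional likelihood ratio (CLR) test of Moreira (2003) tends to one with $k$, however small a fixed share of the variance is due to heterogeneity.

Second, there is a closed-form test that is valid for every $k$ and every $V\preceq\bar V$ (Theorem~\ref{thm:valid}). Heterogeneity that biases the score must also make the Anderson--Rubin (AR) statistic too small. The overidentifying restrictions therefore bound the bias.

Third, and most important, the paper solves the maximin testing problem over \emph{all} valid tests (Theorem~\ref{thm:main}). In the homoskedastic design with unrestricted heterogeneity, let $\tau^2$ be the concentration parameter and $F=\tau^2/k$. The smallest detectable effect has order
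\[
\frac1\tau\left(1+\frac{\sqrt k}{1+F}\right)^{1/2}.
\]
Under known homogeneity it has order $1/\tau$ as soon as $F\to\infty$. Robustness thus changes the rate, and it does so even when the means are in fact homogeneous. The theorem covers general variance matrices and gives exact limiting power on both sides of the threshold $F\asymp\sqrt k$. In balanced Gaussian arrays, no use of the individual observations can improve on it (Proposition~\ref{prop:micro}).

\textbf{Related literature.} Three lines of work are closest.

One concerns conservative variances: see Abadie et al.\ (2020), Harshaw, Middleton, and S\"avje (2021), Klosin and Roth (2026), and Yap (2026). Kakehi, Matsushita, and Otsu (2026) and Glinnan (2026) develop asymptotically normal GMM estimation in design-based settings. Tests with a fixed convex acceptance region remain valid under a conservative variance, by Anderson (1955) for symmetric regions and by Fogarty (2026) for asymmetric ones at levels below one half. The score and CLR regions are not convex. The lower bounds here build on the device in Yap (2026, Theorem 1) of moving variation between the mean and the covariance.

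A second concerns weak identification with a consistently estimable variance. Andrews, Moreira, and Stock (2006) and Andrews and Stock (2007) derive power envelopes in that case, and Mikusheva and Sun (2022) give the threshold for consistent testing with many instruments. Vestre (2026) and Ding and Yap (2026) show that CLR-type tests over-reject when heterogeneous effects make the overidentifying restrictions false. Here the restrictions are true, and the failure comes entirely from the variance.

A third supplies methods. Gaussian priors chosen by a convex program are standard in minimax testing (Ingster and Suslina, 2003). The fourth root in our rates has the same source as in the honest confidence sets of Li (1989): a $\chi^2_k$ statistic cannot detect a shift of order below $\sqrt k$. Combining score and overidentification statistics goes back to Kleibergen (2005), and the treatment of nuisance parameters follows Berger and Boos (1994).

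\section{Framework and Gaussian Representation}

\subsection{Statistical model}

Let $X=(X_1',X_2')'$ stack the normalized sums of $g_i(\theta_0)$ and $-\partial_\theta g_i(\theta_0)$. Given a positive definite variance bound $\bar\Sigma$ for $X$, the usual transformation is
\begin{equation}\label{eq:SD}
\begin{gathered}
S=\bar\Sigma_{11}^{-1/2}X_1,\qquad
D=\bar\Sigma_{11}^{-1/2}(X_2-\bar\Sigma_{21}\bar\Sigma_{11}^{-1}X_1),\\
\Omega=\bar\Sigma_{11}^{-1/2}(\bar\Sigma_{22}-\bar\Sigma_{21}\bar\Sigma_{11}^{-1}\bar\Sigma_{12})\bar\Sigma_{11}^{-1/2}.
\end{gathered}
\end{equation}
Until Section~\ref{sec:dep} we work in the limit experiment
\begin{equation}\label{eq:model}
\begin{pmatrix}S\\D\end{pmatrix}\sim N\left(\begin{pmatrix}\mu\\\pi\end{pmatrix},V\right),\qquad
(1-h)\bar V\preceq V\preceq\bar V:=\begin{pmatrix}I_k&0\\0&\Omega\end{pmatrix}.
\end{equation}
The matrix $\Omega\succ0$ is known and $V$ is not. The gap $H=\bar V-V$ is the part of the estimated variance that comes from heterogeneity, and $h\in(0,1]$ bounds its share. The leading case is $h=1$, which assumes only that $\bar V$ is conservative.

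The null hypothesis is $\mu=0$. A test is a measurable function $\phi(S,D)\in[0,1]$. Its size is the supremum of $E\phi$ over $\mu=0$, $\pi\in\R^k$, and all $V$ in \eqref{eq:model}. It is \emph{valid} if $\size(\phi)\le\alpha$, where $\alpha\in(0,1/2)$.

We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms, and set
\[
\sigma^2=\tr\Omega,\qquad \omega^2=\|\Omega\|,\qquad z(\gamma)=\Phi^{-1}(1-\gamma/2).
\]

\subsection{Alternatives and the power envelope}

In the linear instrumental variables (IV) model, $EX_1=\beta EX_2$ with $\beta=\theta-\theta_0$. Hence $\mu=\beta(I-\beta L)^{-1}\pi$, where $L=\bar\Sigma_{11}^{-1/2}\bar\Sigma_{21}\bar\Sigma_{11}^{-1/2}$. We therefore consider the two-sided alternatives
\[
\mathcal A=\{(\mu,\pi):\ |\pi|\ge\tau,\ \mu=\pm(\delta/\tau)K_\pm\pi\},
\]
for given matrices $K_\pm$. Here $\tau>0$ is the strength of identification, and $\delta=|\beta|\tau$ is the effect in units of the oracle standard error. Put $F=\tau^2/\tr\Omega$, a population analogue of the effective first-stage statistic of Montiel Olea and Pflueger (2013).

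Power is evaluated at $V=\bar V$, where no heterogeneity is present, so that it measures the cost of robustness alone:
\[
\pow(\phi)=\inf_{(\mu,\pi)\in\mathcal A}E_{\mu,\pi,\bar V}\,\phi,\qquad
\mathcal E=\sup\{\pow(\phi):\phi\text{ valid}\}.
\]
The benchmark is $p_o(\delta)=\Pr\{|N(\delta,1)|>z(\alpha)\}$, the power of an oracle who knows the direction of $\pi$.

\begin{assumption}\label{as:seq}
Limits are taken along sequences in which $\alpha$ and $h$ are fixed, $(k,\Omega,\tau,\delta)$ vary freely, and $\|K_\pm-I\|\to0$.
\end{assumption}

This assumption is maintained in all results on $\mathcal A$. In the homoskedastic design $L$ is a multiple of $I$, so after rescaling $D$ and reparametrizing $\beta$ we have $\Omega=I$ and $K_\pm=I$ exactly. In other designs the assumption covers the local alternatives $|\beta|\,\|L\|\to0$.

\section{Failure and Validity}

\subsection{When a conservative variance is not enough}

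The AR test rejects when $|S|^2$ exceeds its $\chi_k^2$ critical value, and is valid because $V_{SS}\preceq I$. The score test rejects when $\LM=(S'D)^2/|D|^2>z(\alpha)^2$, with $\LM=0$ if $D=0$. If $V=\bar V$ is known, it has exact size, and it attains oracle power whenever $F\to\infty$. For $\Omega=I$, the CLR test compares
\[
\mathrm{LR}=\tfrac12\Big[|S|^2-|D|^2+\sqrt{(|S|^2-|D|^2)^2+4(S'D)^2}\Big]
\]
with its $1-\alpha$ quantile under $S\sim N(0,I)$ with $D$ held fixed.

\begin{theorem}[Failure of the standard tests]\label{thm:fail}
(i) For $h=1$ and any $\Omega$, the score test has size $\Pr\{\chi_k^2>z(\alpha)^2\}$.
(ii) For $\Omega=I$ and any fixed $h>0$, the sizes of the score and CLR tests tend to one as $k\to\infty$.
\end{theorem}

The cause is the null expectation $b:=E[S'D]=-\tr H_{SD}$. It vanishes under homogeneity, but it can be of order $k$.

\begin{example}[Unobserved blocks]
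Cases arrive in blocks of size $k+1$, and each block sends one case to each of $k+1$ examiners. The structural and first-stage errors are fixed block effects, with dispersion $\Sigma_\eta$, plus independent noise with variance $\Sigma_e$. Demeaned examiner indicators are orthogonal to the block effects, so the IV moments hold on average but not case by case. With orthonormalized instruments, the true variance is $\Sigma_e\otimes I$. A researcher without block identifiers estimates $(\Sigma_e+\Sigma_\eta)\otimes I$. For $\Omega=I$, all the null distributions used to prove Theorem~\ref{thm:fail} arise in this way.
\end{example}

\subsection{A valid test}

Fix a weight matrix $B\succ0$ and define
\[
A=\frac{S'BS-\tr B}{\|B\|_F},\qquad \rho^2=h\,\|B\|_F\tr(B^{-1}\Omega).
\]
Let $c(\gamma)$ be the larger of $2\|B\|/\|B\|_F$ and the $1-\gamma$ quantile of $A$ under $S\sim N(0,I)$. Let
\[
w(\gamma)=z(\gamma)\sqrt{|D|^2+S'\Omega S}+\omega\big(5+z(\gamma)^2/2\big),\qquad
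\ub(\gamma)=\big(|S'D|-w(\gamma)\big)_+ .
\]
The test with levels $(\alpha_1,\alpha_2)$ rejects when
\begin{equation}\label{eq:test}
T:=A+\frac{\ub(\alpha_2)^2}{\rho^2}>c(\alpha_1).
\end{equation}

\begin{theorem}[Validity]\label{thm:valid}
For every $k$, $\Omega$, $B$, and every null distribution in \eqref{eq:model},
\begin{equation}\label{eq:events}
\Pr\{A+b^2/\rho^2\ge c(\alpha_1)\}\le\alpha_1,\qquad
\Pr\{|S'D-b|\ge w(\alpha_2)\}\le\alpha_2 .
\end{equation}
Consequently the test \eqref{eq:test} has size at most $\alpha_1+\alpha_2$.
\end{theorem}

The quantity $\ub$ is the least bias that could explain the observed score. That much bias lowers the mean of $A$ by at least $\ub^2/\rho^2$. The test adds this amount back before comparing $A$ with its critical value.

\section{Optimal Testing}

\subsection{An optimization problem}

Rotate $S$ and $D$ so that $\Omega=\diag(\Omega_1,\dots,\Omega_k)$, and let $f_j=\tau^2/(h\Omega_j)$. Define
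\begin{equation}\label{eq:r}
r=\min\Big\{\Big[\sum_{j=1}^k(x_j+f_jx_j^2)^2\Big]^{1/2}:\ x_j\ge0,\ \sum_jx_j=1\Big\}.
\end{equation}
One can read $x_j$ as the share of the first stage that an adversary places on moment $j$. The linear term is the signal that the alternative leaves in $S_j^2$. The quadratic term is the trace left in $S_j^2$ by the heterogeneity needed to imitate the signal in $S_jD_j$.

Let $x$ denote the minimizer, and set
\begin{equation}\label{eq:BC}
B=\diag(B_j),\quad B_j=x_j+f_jx_j^2,\qquad C=\diag(f_jx_jB_j).
\end{equation}
Both matrices are positive definite (Lemma~\ref{lem:kkt}). Let $\phi^\star$ be the test \eqref{eq:test} with this $B$, with $(D,\Omega)$ replaced by $(CD/\tau,\ C\Omega C/\tau^2)$, and with
\[
\alpha_1=\frac{\alpha}{1+r},\qquad \alpha_2=\frac{\alpha r}{1+r}.
\]
The transformed data again satisfy \eqref{eq:model}. So $\phi^\star$ is valid whether or not $\tau$ is the true strength.

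\subsection{The power envelope}

\begin{theorem}[Optimality among all valid tests]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(i)] \textbf{Rate.} If $\delta^2\min(1,r)\to0$, then $\pow(\phi)\le\size(\phi)+o(1)$ for every sequence of tests, so $\mathcal E\to\alpha$. If $\delta^2\min(1,r)\to\infty$, then $\pow(\phi^\star)\to1$.
\item[(ii)] \textbf{Large index.} If $r\to\infty$ and $\delta\to\delta_0\in(0,\infty)$, then $\mathcal E$ and $\pow(\phi^\star)$ both converge to $p_o(\delta_0)$.
\item[(iii)] \textbf{Small index.} If $r\to0$ and $\delta^2r\to d\in(0,\infty)$, then $\mathcal E$ and $\pow(\phi^\star)$ both converge to
\[
\Phi\big(d/\sqrt2-\Phi^{-1}(1-\alpha)\big).
\]
\item[(iv)] \textbf{Sharpness.} If $F\to\infty$, $r$ is bounded, and $\delta\to\delta_0\in(0,\infty)$, then $\limsup\mathcal E<p_o(\delta_0)$.
\end{enumerate}
\end{theorem}

Part (i) says that the detectable $|\beta|$ has order $\tau^{-1}\sqrt{1+1/r}$. Parts (ii) and (iv) concern the regime $F\to\infty$, in which the score test is efficient under homogeneity. There, a test can be both valid and efficient if and only if $r\to\infty$.

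\begin{remark}[The failure is not specific to two tests]
Suppose $F\to\infty$ and $r\to0$. The score test is consistent whenever $\delta\to\infty$. By part (i) with $\delta=r^{-1/4}$, every test that matches this performance has size tending to one. No adjustment of critical values can restore validity and keep the rate.
\end{remark}

\section{Examples and a Tuning-Free Test}

\subsection{Closed forms}

Define the effective number of moments $k_\Omega=(\tr\Omega^{2/3})^3/(\tr\Omega)^2$, which lies in $[1,k]$.

\begin{corollary}\label{cor:closed}
(i) If $\Omega=I$, then $r=(1+F/h)/\sqrt k$. (ii) For any $\Omega$ and $F\ge1$,
\[
\frac{F}{h\sqrt{k_\Omega}}\ \le\ r\ \le\ \frac{1+2F^{-1/2}}{(1-F^{-1/2}/2)^2}\cdot\frac{F}{h\sqrt{k_\Omega}} .
\]
Hence, when $F\to\infty$, oracle power is attainable if and only if $F/\sqrt{k_\Omega}\to\infty$.
\end{corollary}

For $\Omega=I$ and $k\to\infty$ there are three regimes.
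\begin{center}
\begin{tabular}{lll}
\toprule
Strength & Detectable $|\beta|$ & Comparison\\
\midrule
$F\to0$ & $k^{1/4}/\tau$ & AR attains the envelope\\
$1\ll F\ll\sqrt k$ & $k^{3/4}/\tau^2$ & faster than AR, slower than the oracle\\
$F\gg\sqrt k$ & $1/\tau$ & oracle power\\
\bottomrule
\end{tabular}
\end{center}
The comparisons with AR follow from its limiting power, $\Phi(\delta^2/\sqrt{2k}-\Phi^{-1}(1-\alpha))$.

\subsection{Adapting to the strength of identification}

The test $\phi^\star$ is tuned to $\tau$. To remove the tuning, apply \eqref{eq:test} to the untransformed $(S,D)$ with $B=\Omega^{1/3}$, so that $\rho^2=h(\tr\Omega^{2/3})^{3/2}$. For $s>0$ let
\[
\big(\alpha_0(s),\alpha_1(s),\alpha_2(s)\big)=\frac{\alpha\,(s,1,s^2)}{1+s+s^2},
\]
and define
\[
\hat s=\frac{|D|+\omega}{\rho},\qquad
\mathcal I=\Big\{s\ge\frac\omega\rho:\ |s-\hat s|\le\frac\omega\rho\,z(\alpha_0(s))\Big\}.
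\]
The test $\hat\phi$ rejects if \eqref{eq:test} rejects at levels $(\alpha_1(s),\alpha_2(s))$ for every $s\in\mathcal I$.

\begin{theorem}[Adaptation]\label{thm:adapt}
The test $\hat\phi$ is valid for every $k$ and $\Omega$. If $\Omega=I$, or if $F\to\infty$, parts (i)--(iii) of Theorem~\ref{thm:main} hold with $\hat\phi$ in place of $\phi^\star$.
\end{theorem}

\section{Inference under Dependence}\label{sec:dep}

\subsection{Estimated variance}

Let $X_n$ be the normalized sum and $\hat\Sigma_n$ a variance estimator. Compute $(S,D,\Omega)$ from \eqref{eq:SD} with $\hat\Sigma_n$ in place of $\bar\Sigma$.

\begin{theorem}[Feasible inference]\label{thm:feasible}
Let $k$ be fixed. Suppose $X_n-(m_0',m_n')'\Rightarrow N(0,\Sigma)$ and $\hat\Sigma_n\to_p\bar\Sigma\succ0$, where $(1-h)\bar\Sigma\preceq\Sigma\preceq\bar\Sigma$, $m_0\in\R^k$ is fixed, and $m_n\in\R^k$ is any deterministic sequence.
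\begin{enumerate}
\item[(i)] If $m_0=0$, then $\limsup_nE\hat\phi\le\alpha$.
\item[(ii)] If $|m_n|\to\infty$, then for each $\epsilon>0$, with probability tending to one, $\hat\phi$ accepts when $\LM\le z(\alpha)^2$ and rejects when $\LM\ge z(\alpha)^2+\epsilon$.
\end{enumerate}
\end{theorem}

The hypotheses are a central limit theorem and convergence to a conservative limit. Yap (2026, Theorems 4 and 5) gives results of this form for the eigenvalue-truncation estimator under two-way clustering with serial correlation. Part (ii) shows that nothing is lost relative to the usual score test under strong identification, whether or not heterogeneity is present.

\subsection{The individual observations do not help}

One might hope to evade Theorem~\ref{thm:main} by jackknifing, resampling or sample splitting. Let $Y$ be a Gaussian array with rows $Y_i\in\R^{2k}$, arbitrary means, and $\operatorname{Cov}(Y_i,Y_j)=\Psi_{ij}V$, with $V$ as in \eqref{eq:model}. Put $(S',D')'=\sum_iY_i$. The known matrix $\Psi\succeq0$ satisfies $\Psi1_n=1_n/n$. Up to scale, this covers independence, equal-sized equicorrelated clusters, and balanced two-way random effects.

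\begin{proposition}\label{prop:micro}
Suppose a test $\varphi(Y)$ rejects with probability at most $\alpha$ under every such law with $ES=0$. Then there is a valid test $\phi(S,D)$ with the same rejection probability as $\varphi$ whenever $V=\bar V$ and all rows have the same mean.
\end{proposition}

This holds for every $n$ and $k$. The power bounds of Theorem~\ref{thm:main} therefore apply to any procedure that is valid in a model containing these arrays.

\section{Conclusion}

A conservative variance does not by itself make an efficient, identification-robust test valid. Validity can be restored by using the overidentifying restrictions to bound the bias of the score. The resulting test is optimal, and the index $r$ measures what robustness costs.

Some questions remain open. When $r$ has a finite positive limit, the paper gives the rate but not the exact envelope. The parameter is scalar. The feasible result holds $k$ fixed, so it does not address estimation of a variance matrix of growing dimension.

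\appendix

\section{Supplementary Results}

Below, $Z$ is a standard normal vector, and $\lesssim$ hides constants that depend only on $(\alpha,h)$. We use four known facts.
\begin{enumerate}
\item[(F1)] If a closed set has standard Gaussian measure at least $1/2$, its closed $z$-neighborhood has measure at least $\Phi(z)$ (Borell, 1975).
\item[(F2)] Self-decomposable laws, which include sums of independent gamma variables, are unimodal (Yamazato, 1978).
\item[(F3)] For $B_j\ge0$, $\Pr\{\sum B_j(Z_j^2-1)\ge2\|B\|_F\sqrt t+2\|B\|t\}\le e^{-t}$ (Laurent and Massart, 2000).
\item[(F4)] If $U$ has a density and $E[Ug(U)]=E[Wg'(U)]$ for all bounded Lipschitz $g$, then $\sup_t|\Pr\{U\le t\}-\Phi(t)|\le E|W-1|$. This is Stein's bound; see Nourdin and Peccati (2009).
\end{enumerate}

\begin{lemma}\label{lem:tail}
If $0\le v_j\le B_j$ and $t\ge2\max_jB_j>0$, then
\[
\Pr\Big\{\sum v_j(Z_j^2-1)\ge t\Big\}\le\Pr\Big\{\sum B_j(Z_j^2-1)\ge t\Big\}.
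\]
\end{lemma}

\begin{lemma}\label{lem:median}
Let $U=\sum_j[u_jZ_j+\ell_j(Z_j^2-1)]$ with $|\ell_j|\le\ell$. The median of $U$ is at most $9\ell$ in absolute value.
\end{lemma}

\begin{lemma}\label{lem:kkt}
In \eqref{eq:BC}, every $x_j$ is positive. With $R=\sum_jf_jx_j^2B_j$ and $\lambda=r^2+R$,
\[
B+2C=\lambda I,\qquad \|B\|_F=r,\qquad R\le r^2 .
\]
Moreover $\tilde\Omega:=C\Omega C/\tau^2\preceq B^3/h$, and the constant $\rho^2$ used by $\phi^\star$ equals $rR$.
\end{lemma}

\begin{lemma}[Heterogeneity imitates the alternative]\label{lem:mimic}
Let $M\ge1$, $0<h'<h$, $\beta=\delta/\tau$, $K=K_+$ and $\Pi=M\tau^2\diag(x_j)$. Let $P$ be the law of $(S,D)$ when $\pi\sim N(0,\Pi)$, $\mu=\beta K\pi$ and $V=\bar V$. Define
\begin{equation}\label{eq:Delta}
\Delta=\beta^2K(\Pi+\Pi^2\Omega^{-1}/h')K'\ \preceq\ M^2(h/h')\,\delta^2KBK',
\end{equation}
with $B$ from \eqref{eq:BC}.
\begin{enumerate}
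\item[(a)] If $\|\Delta\|\le h-h'$, there is a mixture $Q$ of null distributions under which $D$ has the same law as under $P$. For some $\Gamma$ and some $W\succeq I$, the law of $S$ given $D$ is $N(\Gamma D,W)$ under $P$ and $N(\Gamma D,W-\Delta)$ under $Q$.
\item[(b)] Suppose $h'$ is fixed, $\|\Delta\|\to0$ and $\limsup\|\Delta\|_F\le d<\infty$. Then $P$ and $Q$ are mutually contiguous, and tests with $E_Q\phi\le\alpha$ satisfy $\limsup E_P\phi\le\Phi(d/\sqrt2-\Phi^{-1}(1-\alpha))$. If $d=0$, the total variation distance between $P$ and $Q$ tends to zero.
\end{enumerate}
\end{lemma}

\begin{lemma}[Behavior under the alternative]\label{lem:power}
Let $V=\bar V$, and let $B\succ0$ and $(\mu,\pi)$ be arbitrary. Put $a=\mu'B\mu/\|B\|_F$ and $\varepsilon_B=\|B\|/\|B\|_F$. The $O_p$ terms below do not depend on the levels.
\begin{enumerate}
\item[(a)] $A=A_0+a+O_p(\sqrt{\varepsilon_Ba})$, where $A_0$ has mean $0$ and variance $2$. Also $c(\gamma)\le3+3\log(1/\gamma)$. If $\varepsilon_B\to0$ and $\gamma\to\alpha$, then $A_0\Rightarrow N(0,2)$ and $c(\gamma)\to\sqrt2\,\Phi^{-1}(1-\alpha)$.
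\item[(b)] There is a standard normal $N$ such that, for all $\gamma$ and with $z=z(\gamma)$,
\[
\ub(\gamma)\ge\big|\mu'\pi+N|D|\big|-z|D|-(1+z^2)\,O_p\big(\sigma+\sqrt{\mu'\Omega\mu}\big).
\]
\item[(c)] Suppose $(\sigma+\rho)/|\pi|\to0$ and $|\mu'\pi|=|\mu||\pi|(1+o(1))$. Consider a possibly random family of levels over which, uniformly, $\alpha_2\to_p\alpha$ and $\log(1/\alpha_1)=o_p(|\pi|^2/\rho^2)$. With probability at least $p_o(|\mu|)-o(1)$, all the corresponding tests \eqref{eq:test} reject.
\end{enumerate}
\end{lemma}

\section{Proofs}

\subsection{Proofs of Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
(i) We have $\LM\le|S|^2$, and under the null $|S|^2$ is stochastically at most $\chi^2_k$. For the reverse bound take $S=\sqrt{1-\epsilon}\,Z$ and $D=\sqrt{\epsilon\lambda_{\min}(\Omega)}\,Z$. Their joint variance is at most $\bar V$, because $(1-\epsilon)I+\epsilon\lambda_{\min}(\Omega)\Omega^{-1}\preceq I$. Then $\LM=(1-\epsilon)|Z|^2$. Let $\epsilon\downarrow0$.

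(ii) Put $q=|D|^2$ and $J=|S|^2-\LM$. The statistic LR is the larger root of $t^2+t(q-|S|^2)-q\LM=0$. So for $t>0$,
\[
\mathrm{LR}>t\iff \LM/t+J/(t+q)>1 .
\]
In particular $\mathrm{LR}\ge\LM$. Under the reference distribution of the CLR test, $\LM\sim\chi_1^2$ and $J\sim\chi^2_{k-1}$. For $q\ge2k$, the reference probability of $\{\mathrm{LR}>t\}$ is therefore at most $\Pr\{\chi_1^2>t/4\}+\Pr\{\chi^2_{k-1}>3k/2\}$. Hence for large $k$ the critical value is at most $4z(\alpha/2)^2$ whenever $q\ge2k$.

Now take $H=(h/2)1_21_2'\otimes I_k$ and $|\pi|^2=2k$. Then $q/k\to_p3-h/2>2$ and $S'D/k\to_p-h/2$. So $\LM\to_p\infty$, and both tests reject with probability tending to one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:valid}]
\emph{First inequality.} Apply Cauchy--Schwarz to a centered vector with variance $H$, and use $H_{DD}\preceq h\Omega$:
\[
b^2=(\tr H_{SD})^2\le\tr(BH_{SS})\tr(B^{-1}H_{DD})\le\rho^2\tr(BH_{SS})/\|B\|_F .
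\]
Thus $A+b^2/\rho^2\le[S'BS-\tr(BV_{SS})]/\|B\|_F$. The numerator has the law of $\sum v_j(Z_j^2-1)$, where the $v_j$ are the eigenvalues of $B^{1/2}V_{SS}B^{1/2}\preceq B$. Lemma~\ref{lem:tail} and the definition of $c(\alpha_1)$ give the claim.

\emph{Second inequality.} Write $(S',D')'=(0',\pi')'+V^{1/2}Z$ and $f(Z)=S'D$. If $(u',v')'=V^{1/2}y$, then $V\preceq\bar V$ gives $|u|^2+v'\Omega^{-1}v\le|y|^2$. Hence
\begin{equation}\label{eq:incr}
|u'v|\le\omega|y|^2/2,\qquad |f(Z+y)-f(Z)|\le|y|\sqrt{|D|^2+S'\Omega S}+\omega|y|^2/2 .
\end{equation}
By the first bound, the quadratic part of $f$ has eigenvalues at most $\omega/2$ in absolute value. By Lemma~\ref{lem:median}, the median $m$ of $f(Z)$ satisfies $|m-b|\le4.5\,\omega$.

By (F1), with probability at least $1-\alpha_2$ the point $Z$ is within $z(\alpha_2)$ of both $\{f\le m\}$ and $\{f\ge m\}$. On this event \eqref{eq:incr} gives $|S'D-m|\le w(\alpha_2)-5\omega$, so $|S'D-b|<w(\alpha_2)$.

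Outside the two events in \eqref{eq:events} we have $\ub(\alpha_2)\le|b|$, and so $T<c(\alpha_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We pass to subsequences freely. Steps 1--3 bound the power of arbitrary tests, and Steps 4--5 treat $\phi^\star$.

\textbf{Step 1: The oracle bound.} Let $\delta$ be bounded and fix $\pi=\tau u$ with $|u|=1$. The two alternatives with this $\pi$ are within $o(1)$ in total variation of those with $\mu=\pm\delta u$. The equal mixture of the latter has likelihood ratio $e^{-\delta^2/2}\cosh(\delta u'S)$ against the null $(0,\pi,\bar V)$. The Neyman--Pearson lemma gives $\mathcal E\le p_o(\delta)+o(1)$, which is the upper bound in (ii). If $\delta\to0$, these alternatives merge with the null, so $\pow(\phi)\le\size(\phi)+o(1)$.

\textbf{Step 2: The heterogeneity bound.} With $P$ as in Lemma~\ref{lem:mimic}, every test satisfies
\begin{equation}\label{eq:prior}
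\pow(\phi)\le E_P\phi+\Pr\Big\{M\sum_jx_jZ_j^2<1\Big\}.
\end{equation}
Markov's inequality for $\exp(-M\sum x_jZ_j^2/2)$ bounds the last probability by $e^{1/2}\prod_j(1+Mx_j)^{-1/2}\le\sqrt{e/M}$.

Suppose $\delta^2r\to0$, and fix $M$ and $h'=h/2$. Then $\|\Delta\|_F\to0$ by \eqref{eq:Delta}, so $E_P\phi\le E_Q\phi+o(1)\le\size(\phi)+o(1)$. Letting $M\to\infty$ and using Step 1 proves the first claim of (i).

Under (iii), Lemma~\ref{lem:kkt} gives $\max_jx_j\le\|B\|\le2r^2\to0$. Fix $M>1$ and $h'<h$. The last probability in \eqref{eq:prior} tends to zero by Chebyshev's inequality. Also $\|\Delta\|=O(\delta^2r^2)\to0$ and $\limsup\|\Delta\|_F\le M^2(h/h')d$. Apply Lemma~\ref{lem:mimic}(b), then let $M\downarrow1$ and $h'\uparrow h$. This is the upper bound in (iii).

\textbf{Step 3: Part (iv).} By Step 2 we may assume that $r$ has a positive finite limit. Since $f_j\ge F/h\to\infty$ and $2f_j^2x_j^3\le\lambda=O(1)$, we have $\max_jx_j\to0$. Since $B_j^2\le\lambda x_j$, also $\|B\|\to0$. Take $h'=h/2$ and $M=1+(\max_jx_j)^{1/4}$. Then Lemma~\ref{lem:mimic}(b) applies. Under the prior, $|\pi|/\tau\to_p1$ and $\Pr\{|\pi|\ge\tau\}\to1$.

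Suppose valid tests $\phi$ have $\pow(\phi)\to p_o(\delta_0)$. Let $P_0$ be the joint law of $(\pi,S,D)$ under this prior with $\mu=0$ and $V=\bar V$. Put
\[
u=\pi/|\pi|,\qquad \phi^o=1\{|u'S|>z(\alpha)\},\qquad l(t)=e^{-\delta_0^2/2}\cosh(\delta_0t).
\]
As in Step 1, $E_{P_0}[\phi\,l(u'S)]\ge p_o(\delta_0)-o(1)$, while $E_{P_0}\phi\le\alpha=E_{P_0}\phi^o$. Therefore
\[
E_{P_0}\Big[|\phi^o-\phi|\,\big|l(u'S)-l(z(\alpha))\big|\Big]
=E_{P_0}\Big[(\phi^o-\phi)\big(l(u'S)-l(z(\alpha))\big)\Big]\le o(1).
\]
As $u'S$ is standard normal, $\phi-\phi^o\to0$ in $P_0$-probability. Because $F\to\infty$, we have $D/|D|-u\to_p0$. Since $S$ is independent of $(\pi,D)$ under $P_0$, the score test $\phi_{\LM}$ also satisfies $\phi_{\LM}-\phi^o\to0$ in $P_0$-probability.

Both convergences carry over to the alternative, which is contiguous to $P_0$. Thus $E_P\phi_{\LM}\to p_o(\delta_0)$. By Lemma~\ref{lem:mimic}(b), $\phi-\phi_{\LM}\to0$ under $Q$ as well. By Lemma~\ref{lem:mimic}(a), given $D$, the statistic $S'D/|D|$ is normal with the same mean under $P$ and $Q$, and the ratio of its variances lies in $[1-\|\Delta\|,1]$. So $E_Q\phi_{\LM}-E_P\phi_{\LM}\to0$. It follows that $E_Q\phi\to p_o(\delta_0)>\alpha$, contradicting validity.

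\textbf{Step 4: Attainment when $r\to\infty$.} Take any sequence in $\mathcal A$, and write $\pi=\kappa\tau u$ with $|u|=1$ and $\kappa\ge1$. Then $\mu=\pm\delta\kappa K_\pm u$, and $CD/\tau$ has mean $\tilde\pi=\kappa Cu$. Let $\tilde\sigma^2=\tr\tilde\Omega$. By Lemma~\ref{lem:kkt}, with $a=\mu'B\mu/r$,
\begin{equation}\label{eq:sizes}
|\tilde\pi|\le\kappa r^2,\qquad \tilde\sigma^2\le\|B\|r^2/h,\qquad \mu'\tilde\Omega\mu\le\|B\|^2ra/h,\qquad \rho^2\le r^3 .
\end{equation}
If $r\to\infty$, then $\|B\|\le r=o(\lambda)$, so $C=(\lambda/2)(I+o(1))$. Hence $|\mu'\tilde\pi|=|\mu||\tilde\pi|(1+o(1))$ and $|\tilde\pi|^2/(\tilde\sigma^2+\rho^2)\gtrsim r$. Also $\alpha_2\to\alpha$ and $\log(1/\alpha_1)=O(\log r)$. Lemma~\ref{lem:power}(c) gives power at least $p_o(\delta)-o(1)$. This proves (ii), and the second claim of (i) in this case.

\textbf{Step 5: Attainment when $r$ is bounded.} Since $B+2C=\lambda I$ and $\|K_\pm-I\|\to0$,
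\[
ra+2\delta|\mu'\tilde\pi|=\delta^2\kappa^2\lambda(1+o(1)).
\]
Completing the square gives $\ub^2/\rho^2\ge2(\delta/r)\ub-\delta^2R/r$. Combine these two facts with Lemma~\ref{lem:power}(a) and (b), using $\kappa^2\lambda-R\ge\kappa^2r^2$ and $\lambda\le2r^2$. With $z=z(\alpha_2)$,
\begin{equation}\label{eq:lower}
T\ge A_0+\kappa^2\delta^2r(1-o(1))-O_p(\sqrt{\varepsilon_Ba})
-(1+z^2)\frac\delta r\,O_p\Big(|\tilde\pi|+\tilde\sigma+\sqrt{\mu'\tilde\Omega\mu}\Big).
\end{equation}

Suppose $r\to0$. Then $\|B\|\le2r^2$, $\varepsilon_B\le2r$, $a=O(\kappa^2\delta^2r)$ and $z^2=O(\log(1/r))$. By \eqref{eq:sizes}, the last two terms of \eqref{eq:lower} are $(1+\kappa^2\delta^2r)\,O_p(\sqrt r\log(1/r))$. Thus
\[
T\ge A_0+\kappa^2\delta^2r\,(1-o_p(1))-o_p(1).
\]
Since $\alpha_1\to\alpha$, Lemma~\ref{lem:power}(a) gives the power in (iii). It gives power tending to one if $\delta^2r\to\infty$.

Finally, suppose $r$ has a positive finite limit and $\delta\to\infty$. Then $z$ and $c(\alpha_1)$ are bounded. If $a\to\infty$, then $T\ge A\to_p\infty$. If $a$ is bounded, the last two terms of \eqref{eq:lower} are $O_p(\delta\kappa)$, and again $T\to_p\infty$.
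\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adapt}]
\emph{Validity.} Under the null, $|D|$ is an $\omega$-Lipschitz function of $Z$. Let $t$ be its median and $s_0=(t+\omega)/\rho$. By (F1) and the continuity of $\Phi$,
\begin{equation}\label{eq:event0}
\Pr\big\{\big||D|-t\big|\ge\omega z(\alpha_0(s_0))\big\}\le\alpha_0(s_0).
\end{equation}
Outside this event $s_0\in\mathcal I$. By Theorem~\ref{thm:valid}, the rejection probability is at most $\alpha_0(s_0)+\alpha_1(s_0)+\alpha_2(s_0)=\alpha$.

\emph{The set $\mathcal I$.} Put $\Lambda(s)=1+|\log s|$, so that $z(\alpha_j(s))^2\lesssim\Lambda(s)$ for each $j$. For $s\in\mathcal I$ we have $\omega/\rho\le\min(s,\hat s)$, and hence
\begin{equation}\label{eq:I}
s\lesssim\hat s\,\Lambda(s)^{1/2},\qquad \hat s\lesssim s\,\Lambda(s)^{1/2}.
\end{equation}
So $\sup\mathcal I$ tends to zero if $\hat s$ does, and is bounded if $\hat s$ is. If $\hat s\to\infty$, then $\inf\mathcal I\to\infty$ and $\log\sup\mathcal I=O(\log\hat s)$.

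\emph{Power.} Take a sequence in $\mathcal A$ with $|\pi|=\kappa\tau$. Define
\[
\nu^2=|\pi|^2+\sigma^2,\qquad d_\pi=a+(\mu'\pi)^2/\rho^2 .
\]
By Corollary~\ref{cor:closed}, $r=(hk+\tau^2)/\rho^2$ if $\Omega=I$, and $r\sim\tau^2/\rho^2$ if $F\to\infty$. In both cases
\begin{equation}\label{eq:dpi}
d_\pi\ge\kappa^2\delta^2r(1-o(1)),\qquad r\lesssim\nu^2/\rho^2\lesssim\kappa^2r .
\end{equation}
Since $E|D|^2=\nu^2$ and $\operatorname{Var}|D|\le\omega^2$, we have $|D|=\nu+O_p(\omega)$. So $\hat s=O_p(\nu/\rho)$ and $\nu/\rho=O_p(\hat s)$. Because $\Omega=B^3$ and $\rho^2=h\|B\|_F^3$,
\[
\sigma^2\le\rho^2/h,\qquad \varepsilon_B^3=h\omega^2/\rho^2,\qquad \mu'\Omega\mu\le\varepsilon_B^2\rho^2a/h .
\]

Suppose first that $\nu/\rho\to\infty$. Then $|\pi|/(\sigma+\rho)\to\infty$. Lemma~\ref{lem:power}(c) applies to the family indexed by $\mathcal I$, and the power is at least $p_o(\delta)-o(1)$.

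Suppose next that $\nu/\rho$ is bounded. For $s\in\mathcal I$ we have $\varepsilon_B\le s^{2/3}$. Lemma~\ref{lem:power}(a), (b) and \eqref{eq:I} give, for all $s\in\mathcal I$ at once,
\[
T\ge A_0+a-O_p(\sqrt{\varepsilon_Ba})+\big(|\mu'\pi|/\rho-(1+\sqrt a)\,\eta\big)_+^2,
\]
where $\eta=O_p(1)\sup_{s\in\mathcal I}(s+s^{2/3})\Lambda(s)^2=O_p(1)$. The critical values are uniformly $O_p(1)$. If $d_\pi\to\infty$, then either $a\to\infty$, or $a$ is bounded and $|\mu'\pi|/\rho\to\infty$. Either way the power tends to one. If instead $d_\pi$ is bounded and $\nu/\rho\to0$, then $\eta\to_p0$, $\varepsilon_B\to0$, and $\alpha_1(s)\to_p\alpha$ uniformly. The power is then at least $\Phi(d_\pi/\sqrt2-\Phi^{-1}(1-\alpha))-o(1)$.

With \eqref{eq:dpi}, these cases give (i) and (ii). They give (iii) when $\nu/\rho\to0$. If under (iii) $\nu/\rho$ is bounded away from zero, then $\kappa\to\infty$. So both $d_\pi$ and $\delta$ diverge, and the power tends to one.
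\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:feasible}]
(ii) Here $S=O_p(1)$, $\Omega$ converges in probability to a positive definite limit, and $\hat s\to_p\infty$. If $\LM\le z(\alpha)^2$, then $\ub(\alpha_2(\hat s))=0$, while $A=O_p(1)$ and $c(\alpha_1(\hat s))\to_p\infty$. Since $\hat s\in\mathcal I$, the test accepts with probability tending to one. On the other hand, \eqref{eq:I} gives $\ub/|D|\ge\sqrt{\LM}-z(\alpha)-o_p(1)$ uniformly over $\mathcal I$. So if $\LM\ge z(\alpha)^2+\epsilon$, then $T$ is at least of order $\hat s^2$, while the critical values are $O(\log\hat s)$.

(i) Pass to a subsequence along which $m_n$ converges, or $|m_n|\to\infty$ and $m_n/|m_n|$ converges. In the second case $D/|D|$ converges in probability to a constant, so $\LM\Rightarrow v\chi_1^2$ with $v\le1$. Part (ii) then gives the claim.

In the first case $(S,D,\Omega)$ converges in distribution to a null instance of \eqref{eq:model}. Take $b$ and $t$ from that limit, and let $s_n=(t+\omega)/\rho$, computed with the estimated $\Omega$. Rejection implies one of the three events in \eqref{eq:events} and \eqref{eq:event0}, at levels $\alpha_j(s_n)$. Each event is a weak inequality between continuous functions of $(S,D,\Omega)$. By the portmanteau theorem, the limit superior of their total probability is at most $\alpha$.
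\end{proof}

\subsection{Proof of the Proposition}

\begin{proof}[Proof of Proposition~\ref{prop:micro}]
Let $G=I_n-1_n1_n'/n$ and $X=Y'1_n$, so that $Y=1_nX'/n+GY$. Since $G\Psi1_n=0$, $X$ and $GY$ are independent. Let $U$ be a centered Gaussian array with variance $G\Psi G\otimes\bar V$, and define $\phi(x)=E\varphi(1_nx'/n+U)$. If $V=\bar V$ and the means are equal, then $GY$ has the law of $U$, so $E\phi=E\varphi$.

Now fix a null pair $(\pi,V)$. Give $Y$ the mean $1_n(0',\pi')/n+\Xi$, where $\Xi$ is drawn from the centered Gaussian law with variance $G\Psi G\otimes(\bar V-V)$. Almost surely $1_n'\Xi=0$, so each draw defines a null law. After averaging over $\Xi$, the vector $X$ follows \eqref{eq:model} with parameters $(0,\pi,V)$, and $GY$ is independent of $X$ with the law of $U$. Hence $E_{0,\pi,V}\,\phi$ is an average of null rejection probabilities of $\varphi$, and is at most $\alpha$.
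\end{proof}

\subsection{Proofs of Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
By continuity assume that all $v_j>0$. Let $p$ be the density of $U=\sum v_iZ_i^2$. Let $p_j$ be the density of $U+v_j\chi_2^2$, with an independent $\chi^2_2$. Size-biasing turns $\chi_1^2$ into $\chi_3^2$, so $\partial_{v_j}\Pr\{U\ge y\}=p_j(y)$. Convolution with an exponential density gives $p=p_j+2v_jp_j'$. Thus, at $y=t+\sum v_i$,
\[
\partial_{v_j}\Pr\Big\{U\ge t+\sum v_i\Big\}=p_j(y)-p(y)=-2v_jp_j'(y).
\]
The mean of $p_j$ is $\sum v_i+2v_j\le y$. It therefore suffices to show that $p_j$ is nonincreasing beyond its mean.

Differentiating the Laplace transform gives $up_j(u)=\int_0^up_j(u-s)g(s)\,ds$, where $g(s)=\frac12\sum_ie^{-s/(2v_i)}+e^{-s/(2v_j)}$. The integral of $g$ is the mean of $p_j$. The density $p_j$ is bounded and continuous, and evaluating the identity at a maximizer shows that the maximizer is at most the mean. Now apply (F2).
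\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:median}]
Let $v^2=\operatorname{Var}U=\sum(u_j^2+2\ell_j^2)$, which we may assume is positive. Gaussian integration by parts gives $E[Ug(U)]=E[Wg'(U)]$ with
\[
W=\sum_j(u_j+\ell_jZ_j)(u_j+2\ell_jZ_j).
\]
We have $EW=v^2$ and $\operatorname{Var}W=\sum(9u_j^2\ell_j^2+8\ell_j^4)\le9\ell^2v^2$. By (F4), the median $m$ satisfies $|\Phi(m/v)-1/2|\le3\ell/v$. A median is within one standard deviation of the mean, so $|m|\le v$. Concavity of $\Phi$ on $[0,1]$ and $\Phi(1)-1/2>1/3$ then give $|m|/(3v)\le3\ell/v$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kkt}]
The squared objective in \eqref{eq:r} is strictly convex, with partial derivatives $2B_j(1+2f_jx_j)$. These vanish at $x_j=0$ and are positive for $x_j>0$. So the minimizer has all $x_j>0$, and $B_j(1+2f_jx_j)$ takes a common value $\lambda$. This says $B+2C=\lambda I$. Multiplying by $x_j$ and summing gives $\lambda=r^2+R$. The remaining claims follow from $f_jx_j^2\le B_j$ and $h\tilde\Omega_j=f_jx_j^2B_j^2$.
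\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mimic}]
The inequality in \eqref{eq:Delta} holds because $\beta^2(\Pi+\Pi^2\Omega^{-1}/h')$ is diagonal with entries $\delta^2[Mx_j+M^2(h/h')f_jx_j^2]$.

(a) Set $H=UU'$ with
\[
U=\begin{pmatrix}-\beta K\Pi\,\Omega^{-1/2}/\sqrt{h'}\\ \sqrt{h'}\,\Omega^{1/2}\end{pmatrix}.
\]
Then $H_{SS}=\beta^2K\Pi^2\Omega^{-1}K'/h'\preceq\Delta$, $H_{SD}=-\beta K\Pi$ and $H_{DD}=h'\Omega$. Since $\|U'\bar V^{-1}U\|\le\|H_{SS}\|+h'\le h$, we have $0\preceq H\preceq h\bar V$.

Let $Q$ be the mixture with $\mu=0$, $V=\bar V-H$ and $\pi\sim N(0,\Pi+h'\Omega)$. Both $P$ and $Q$ are centered Gaussian, with respective variances
\[
\begin{pmatrix}I+\beta^2K\Pi K'&\beta K\Pi\\ \beta\Pi K'&\Omega+\Pi\end{pmatrix},\qquad
\begin{pmatrix}I-H_{SS}&\beta K\Pi\\ \beta\Pi K'&\Omega+\Pi\end{pmatrix}.
\]
They differ only in the upper left block, and by $\Delta$. This gives the conditional laws. Under $P$, $S-\mu$ is standard normal and independent of $(\mu,D)$, so $W\succeq I$.

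(b) Let $\ell_j$ be the eigenvalues of $W^{-1/2}\Delta W^{-1/2}$. Then $\max\ell_j\le\|\Delta\|\to0$ and $\sum\ell_j^2\le\|\Delta\|_F^2$. Under $P$,
\[
\log\frac{dQ}{dP}=-\frac12\sum_j\Big[\log(1-\ell_j)+\frac{\ell_jZ_j^2}{1-\ell_j}\Big]
=-\frac12\sum_j\ell_j(Z_j^2-1)-\frac14\sum_j\ell_j^2+o_p(1).
\]
Along subsequences this converges to $N(-v^2/2,v^2)$ with $v\le d/\sqrt2$. The claims follow from Le Cam's first and third lemmas and the Neyman--Pearson lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:power}]
Write $S=\mu+Z$ and $D=\pi+\xi$, where $Z$ and $\xi\sim N(0,\Omega)$ are independent.

(a) Take $A_0=(Z'BZ-\tr B)/\|B\|_F$. The remainder $2\mu'BZ/\|B\|_F$ has variance at most $4\varepsilon_Ba$. The bound on $c$ follows from (F3). The limits follow from Lyapunov's theorem and $\alpha<1/2$.

(b) We have $S'D=\mu'\pi+N|D|+\mu'\xi$, where $N=Z'D/|D|$ and $\mu'\xi\sim N(0,\mu'\Omega\mu)$. Also
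\[
\sqrt{|D|^2+S'\Omega S}\le|D|+\sqrt{\mu'\Omega\mu}+\sqrt{Z'\Omega Z}.
\]
Now use $E[Z'\Omega Z]=\sigma^2$ and $\omega\le\sigma$.

(c) Here $|D|/|\pi|\to_p1$ and $\mu'\Omega\mu\le\sigma^2|\mu|^2$. So (b) gives, uniformly over the family,
\[
\ub/|\pi|\ge\big|N\pm|\mu|\big|-z(\alpha)-o_p(1+|\mu|).
\]
By (a), $A$ is bounded below in probability and the critical values are $o_p(|\pi|^2/\rho^2)$. Thus, up to an event of vanishing probability, all the tests reject when the right side exceeds a fixed $\epsilon>0$. Let $\epsilon\downarrow0$.
\end{proof}

\subsection{Proof of the Corollary}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
(i) By symmetry and convexity, $x_j=1/k$.

(ii) For any $x$ in the simplex, H\"older's inequality gives
\[
1=\sum_j(f_j^2x_j^4)^{1/4}f_j^{-1/2}\le\Big(\sum_jf_j^2x_j^4\Big)^{1/4}\Big(\sum_jf_j^{-2/3}\Big)^{3/4}.
\]
So $(\sum f_j^2x_j^4)^{1/2}\ge(\sum f_j^{-2/3})^{-3/2}=F/(h\sqrt{k_\Omega})$, with equality at $x_j^0\propto f_j^{-2/3}$. This proves the lower bound.

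For the upper bound, delete the coordinates of $x^0$ with $f_jx_j^0<\sqrt F/2$. Their total mass is at most $(\sqrt F/2)\sum1/f_j\le F^{-1/2}/2$. Rescale the rest to sum to one. The resulting $x$ satisfies $x_j\le x_j^0/(1-F^{-1/2}/2)$ and $x_j\le2F^{-1/2}f_jx_j^2$. Substitute it in \eqref{eq:r}. The last claim follows from Theorem~\ref{thm:main}(ii) and (iv).
\end{proof}

\end{document}
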